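# Coloring AT-Free Graphs Is Hard, but Their Independent Sets Take Only Matrix Multiplication Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1999, Broersma, Kloks, Kratsch and Müller studied independent sets in graphs without asteroidal triples (AT-free graphs). They gave $O(n^4)$-time algorithms for a maximum-weight independent set and for a minimum independent dominating set. They left open whether an AT-free graph can be *colored* optimally in polynomial time.

We answer this question and speed up both algorithms.

- Coloring AT-free graphs is NP-complete, and it has no polynomial-time approximation scheme unless P = NP. This holds even for graphs covered by three cliques.
- Both independent set problems can be solved deterministically in time $n^{\omega+o(1)}$, where $\omega$ is the matrix multiplication exponent. For independent domination this is optimal under the high-dimensional Orthogonal Vectors hypothesis.

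Both results build on an idea of Nogler, Totschnig and Vassilevska Williams: different vertices of an AT-free graph often leave behind the *same* component when their neighborhoods are deleted. This sharing shrinks the dynamic program for independent sets to $O(n\log n)$ states. It is also what makes coloring hard. Coloring reduces to maximum matching if no component is shared, and it is NP-complete as soon as a component may be shared by two vertices.

## 1 Introduction

Many NP-hard problems become easy on graphs with a linear structure, such as interval, permutation and cocomparability graphs. A common generalization of these classes goes back to Lekkerkerker and Boland [LB62]. An *asteroidal triple* (AT) is an independent set of three vertices in which any two are joined by a path that avoids the neighborhood of the third. A graph without such a triple is *AT-free*. Corneil, Olariu and Stewart [COS97] showed that these graphs retain much of the linear structure of their subclasses.

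For algorithms the picture is less uniform, because the class also contains the complement of every triangle-free graph. Maximum Clique and Partition into Cliques are NP-complete on AT-free graphs, while Maximum Independent Set is polynomial [BKKM99]. The fourth classical problem of this family has remained unclassified.

> *Can the chromatic number of an AT-free graph be computed in polynomial time?*

We show that it cannot, unless P = NP. We also show that the tractable independent set problems on this class can be solved as fast as the class can be recognized.

### 1.1 The problems studied by Broersma, Kloks, Kratsch and Müller

We consider three problems from [BKKM99]. The input is an AT-free graph $G=(V,E)$ on $n$ vertices.

- **Maximum-Weight Independent Set.** The algorithm of [BKKM99] takes time $O(n^4)$. To our recollection, Köhler's thesis [Köh99] improves this to cubic time. We know of no subcubic bound. On cocomparability graphs the problem takes linear time [KM16].
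- **Independent Dominating Set.** The task is to find a maximal independent set of minimum size or weight. Again [BKKM99] takes time $O(n^4)$, and we know of no subcubic bound.
- **Coloring.** The task is to partition $V$ into the minimum number $\chi(G)$ of independent sets. Its complexity was posed as an open problem in [BKKM99]. Stacho [Sta12] gave a polynomial algorithm for three colors, and Kratsch and Müller [KM12] gave one for every fixed number of colors. We are not aware of an earlier resolution of the general case.

### 1.2 Why coloring looked tractable

The two best-known families of AT-free graphs can both be colored by a matching algorithm. In a cocomparability graph the color classes are the chains of a partial order, and Fulkerson's proof of Dilworth's theorem reduces the problem to bipartite matching [Ful56]. In the complement of a triangle-free graph the color classes have at most two vertices, so the problem is general matching.

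Classes of size three are hard to handle in general graphs, since Partition into Triangles is NP-complete [GJ79]. In an AT-free graph, however, every independent triple has a vertex that separates the other two. This suggests viewing every color class as a path and building the paths from a matching. We show that this plan works under one extra assumption, and that the problem is hard without it.

### Our Results

For a vertex $x$, the components of $G-N[x]$ are its *neighborhood-deleted components*. We say that distinct vertices *share* a set $C$ if $C$ is a neighborhood-deleted component of each of them.

Nogler, Totschnig and Vassilevska Williams [NTV26] recently recognized AT-free graphs in matrix multiplication time. They compute all neighborhood-deleted components with polylogarithmically many matrix products. They then prove that an AT-free graph has only $O(n\log n)$ distinct such components, because a vertex with many components must share some of them. Their paper does not treat optimization problems on AT-free graphs. We show that sharing governs these as well.

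Our first result settles the complexity of coloring.

**Main Theorem 1.** *Coloring is NP-complete on AT-free graphs, and for some constant $\varepsilon>0$ it is NP-hard to approximate their chromatic number within a factor $1+\varepsilon$. Both statements hold even if the vertex set is a union of three cliques and no neighborhood-deleted component is shared by more than two vertices.*

Neither restriction can be tightened. A union of two cliques can be colored by bipartite matching. For the second restriction we prove the following.

**Theorem 2.** *Let $G$ be an AT-free graph in which no two non-adjacent vertices share a neighborhood-deleted component. Then an optimal coloring of $G$ can be found in polynomial time, by one maximum matching computation in a graph with at most $2n$ vertices.*

For a single independent set, sharing helps.

**Main Theorem 3.** *There is a deterministic $n^{\omega+o(1)}$-time algorithm that, given an AT-free graph with positive or negative $O(\log n)$-bit integer vertex weights, finds a maximal independent set of minimum weight. In particular, Maximum-Weight Independent Set and Independent Dominating Set can be solved in this time.*

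With the recent bound $\omega\le 9/4$ [Ope26], the running time is $n^{2.25+o(1)}$.

In the *high-dimensional Orthogonal Vectors* (OV) problem, we are given two sets of $n$ vectors in $\{0,1\}^n$ and ask for an orthogonal pair with one vector from each set. This problem is hypothesized to require time $n^{\omega-o(1)}$; see [NTV26]. The following simple reduction, which may be folklore, shows that Main Theorem 3 is optimal under this hypothesis.

**Lemma 4.** *Given a high-dimensional OV instance, one can construct in time $O(n^2)$ an AT-free graph on at most $3n$ vertices that has an independent dominating set of size at most two if and only if the instance has an orthogonal pair.*

## 2 Overview

We explain Theorem 2 first, because the way its proof fails on shared components leads to the hardness construction.

### 2.1 Coloring Without Sharing

Give each vertex $x$ one *slot* for every component of $G-N[x]$. A non-edge $\{x,y\}$ joins the slot of $x$ that contains $y$ to the slot of $y$ that contains $x$. The result is Gallai's knotting graph of the complement of $G$ [Gal67], which also underlies AT-free recognition [Köh04, NTV26].

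A matching in this graph selects non-edges so that every vertex separates its selected partners from each other. Without sharing, every vertex has at most two slots. Moreover, as we follow selected non-edges, the component ahead of us shrinks at each step. The selected non-edges therefore form paths, and the vertices of each path are independent. Conversely, every independent set can be arranged as such a path. So each matching edge saves exactly one color.

### 2.2 Sharing Makes Coloring Hard

Now suppose that non-adjacent vertices $x$ and $y$ share a component $\{b,r\}$, where $b$ and $r$ are adjacent. The matching may select $\{b,x\}$, $\{x,y\}$ and $\{y,r\}$. This path turns back into the component it came from, and it is not an independent set. In a true coloring, the two slots that point to $\{b,r\}$ can both be used only if $x$ and $y$ receive different colors.

This gives an all-or-nothing choice. Let $p$ be a further non-neighbor of $x$, and let $q$ be one of $y$. To cover $b$, $x$ and $y$ by classes of size three, we use either
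$$\{b,x,y\}\qquad\text{or}\qquad \{b,p,x\}\ \text{and}\ \{r,y,q\},$$
up to exchanging $b$ and $r$ in the second option. The first option covers none of $p,q,r$, and the second covers all three. This is the choice made for one triple in 3-Dimensional Matching.

The reduction is thus a local replacement, like the one for Partition into Triangles in [GJ79]. The new point is that every independent triple contains $x$ or $y$, and that this vertex cuts off the shared component from its other non-neighbors. Hence the graph is AT-free however the gadgets overlap in $p$, $q$ and $r$.

### 2.3 Independent Sets in Matrix Multiplication Time

The dynamic program of [BKKM99] has a state for each neighborhood-deleted component of each vertex, and a state for the *interval* between each pair of non-adjacent vertices. The intervals can be dropped. Inside a component of $G-N[x]$, we branch on a solution vertex $y$ that is closest to $x$. The rest of the solution then lies in components of $G-N[y]$.

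The resulting recurrence is a simplification of theirs. It mentions a component only as a vertex set, and not the vertex $x$ that produced it. By the bound of [NTV26], it therefore has $O(n\log n)$ states. Each state has up to $n$ transitions, and each transition sums up to $n$ earlier values. These sums are the entries of a matrix product in which one factor becomes known gradually. We evaluate this product by divide and conquer.

### Open Problems

- How well can the chromatic number of an AT-free graph be approximated? Greedy set cover with Main Theorem 3 gives a factor $O(\log n)$, whereas Main Theorem 1 excludes only a factor $1+\varepsilon$.
- Lemma 4 does not apply to Maximum-Weight Independent Set. Can that problem be solved in near-quadratic time when the input is promised to be AT-free?
- Is coloring AT-free graphs fixed-parameter tractable in the number of colors?

## 3 Preliminaries

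**Graph notation.** Graphs are finite, simple and undirected. We write $N[x]$ for the closed neighborhood of $x$, and we identify components with their vertex sets. Following [NTV26], let $G_x:=G-N[x]$, and let $C_x(y)$ be the component of $G_x$ that contains $y$. Let $\mathcal C_x$ be the set of components of $G_x$, and let $\mathcal C:=\bigcup_x\mathcal C_x$. A shared component occurs only once in $\mathcal C$.

We say that $y$ *separates* $x$ from $z$ if $x$ and $z$ lie in different components of $G_y$. In that case $\{x,y,z\}$ is independent, and we call $y$ a *center* of this triple. By definition, $G$ is AT-free if and only if every independent triple has a center.

**Neighborhood-deleted components.** Main Theorem 3 uses the following two results.

**Theorem 3.1** ([NTV26]). *For any $n$-vertex graph, all sets $\mathcal C_x$ can be computed deterministically in total time $n^{\omega+o(1)}$. Within the same time, the components can be given identifiers that are equal exactly when the components are equal as vertex sets.*

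**Theorem 3.2** ([NTV26]). *Every $n$-vertex AT-free graph satisfies $|\mathcal C|=O(n\log n)$.*

**3-Dimensional Matching.** An instance consists of disjoint sets $P,Q,R$ of size $s$ and a family $\mathcal T$ of triples $t=(p_t,q_t,r_t)\in P\times Q\times R$. A *matching* is a family of pairwise disjoint triples from $\mathcal T$, and it is *perfect* if it has $s$ triples. Deciding whether a perfect matching exists is NP-complete [Kar72]. For inapproximability we use the gap version.

**Theorem 3.3** ([Pet94]). *There are constants $d$ and $\delta>0$ such that, for instances in which every element lies in at most $d$ triples, it is NP-hard to distinguish those with a perfect matching from those in which every matching has at most $(1-\delta)s$ triples.*

## 4 Proofs

### 4.1 Centers and Shared Components

We begin with three facts about how components of different vertices relate. The first two restate the sharing criterion of [NTV26] in the form we need.

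**Proposition 4.1.** *Let $x$ and $y$ be distinct non-adjacent vertices, and let $D\in\mathcal C_y$ with $x\notin D$. Then $D$ is contained in a component of $G_x$.*

*Proof.* The vertex $x$ lies in $G_y$ but outside $D$, so it has no neighbor in $D$. Thus $D$ is a connected vertex set of $G_x$. ∎

**Proposition 4.2.** *If $x$ and $y$ are both centers of an independent triple $\{x,y,z\}$, then they share the component $C_x(z)=C_y(z)$.*

*Proof.* Since $x\notin C_y(z)$, Proposition 4.1 gives $C_y(z)\subseteq C_x(z)$. The reverse inclusion is symmetric. ∎

The next lemma finds a "first" vertex of an independent set inside a component. It plays the role of the interval decomposition of [BKKM99].

**Lemma 4.3.** *Let $G$ be AT-free, let $C\in\mathcal C\cup\{V\}$, and let $I\subseteq C$ be a non-empty independent set. Then there is $y\in I$ such that $C_y(z)\subseteq C$ for all $z\in I\setminus\{y\}$.*

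*Proof.* If $C=V$, any $y\in I$ works. Otherwise $C\in\mathcal C_x$ for some $x$. Choose $y\in I$ to minimize $|C_y(x)|$, and let $z\in I\setminus\{y\}$.

Suppose that $z\in C_y(x)$. Then $y$ is not a center of the independent triple $\{x,y,z\}$. Neither is $x$, because $y,z\in C$. So $z$ is a center, which means that $y\notin C_z(x)$. By Proposition 4.1, $C_z(x)\subseteq C_y(x)$. The inclusion is strict, because only the larger set contains $z$. This contradicts the choice of $y$.

Hence $x\notin C_y(z)$. By Proposition 4.1, $C_y(z)$ lies in a component of $G_x$. That component contains $z$, so it is $C$. ∎

### 4.2 Coloring Without Sharing

**Theorem 2** (restated). *If $G$ is AT-free and no two non-adjacent vertices share a neighborhood-deleted component, then an optimal coloring can be found by one maximum matching computation in a graph with at most $2n$ vertices.*

*Proof.* By Proposition 4.2 and the hypothesis, every independent triple has exactly one center.

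**Claim 4.4.** *Every $G_y$ has at most two components.*

*Proof of claim.* Suppose that $a,b,c$ lie in three different components of $G_y$. They form an independent triple, say with center $b$. The vertex $y$ lies in $G_b$ and cannot belong to both $C_b(a)$ and $C_b(c)$. Say $y\notin C_b(a)$. Then $b$ and $y$ are both centers of $\{a,b,y\}$, a contradiction. ◁

**Our algorithm.**

1. Build the graph $K$ with vertices $(x,C)$ for $x\in V$ and $C\in\mathcal C_x$. For each non-edge $\{x,y\}$ of $G$, join $(x,C_x(y))$ to $(y,C_y(x))$. By Claim 4.4, $K$ has at most $2n$ vertices.
2. Compute a maximum matching of $K$. Let $F$ be the graph on $V$ whose edges are the corresponding non-edges of $G$.
3. Output the components of $F$ as color classes.

**Correctness.** A set of non-edges corresponds to a matching of $K$ if and only if, at every vertex $x$, the partners of $x$ lie in distinct components of $G_x$. In particular, $F$ has maximum degree at most two.

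**Claim 4.5.** *Every component of $F$ is a path whose vertices are independent in $G$.*

*Proof of claim.* Let $v_1,v_2,\dots$ be a walk in $F$ with $v_{i+2}\ne v_i$ for all $i$, and put $D_i:=C_{v_i}(v_{i+1})$. The vertex $v_{i+1}$ separates $v_i$ from $v_{i+2}$. Hence $v_i$ is not a center of this triple, and $v_{i+2}\in D_i$. Since $v_i\notin D_{i+1}$, Proposition 4.1 gives $D_{i+1}\subseteq D_i$. The inclusion is strict, because $v_{i+1}\in D_i\setminus D_{i+1}$.

So there is no infinite walk of this kind, and $F$ has no cycle. Along a path, $i<j$ implies $v_j\in D_{j-1}\subseteq D_i$. Thus $v_j$ is not adjacent to $v_i$ in $G$. ◁

The algorithm therefore outputs a proper coloring with $n-\nu(K)$ colors, where $\nu(K)$ is the size of a maximum matching of $K$. It remains to prove optimality.

**Claim 4.6.** *Every independent set $I$ has an ordering $v_1,\dots,v_k$ in which $v_i$ separates $v_{i-1}$ from $v_{i+1}$ for all $1<i<k$.*

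*Proof of claim.* Assume $|I|\ge2$. Among all pairs $(x,C)$ with $x\in I$, $C\in\mathcal C_x$ and $C\cap I\neq\varnothing$, choose one that maximizes $|C|$. We first show that $I\setminus\{x\}\subseteq C$.

Otherwise, take $z\in I\setminus(C\cup\{x\})$ and $y\in I\cap C$. Then $x$ is the center of $\{x,y,z\}$. So $z$ is not a center, and $x\in C_z(y)$. Proposition 4.1 also gives $C\subseteq C_z(y)$. Thus $|C_z(y)|>|C|$, a contradiction.

Set $v_1:=x$. Suppose that $v_1,\dots,v_i$ have been chosen, and that the remaining vertices of $I$ all lie in one component $C'$ of $G_{v_i}$. Apply Lemma 4.3 to $C'$ and these vertices, and let $v_{i+1}$ be the vertex it provides. Every other remaining vertex lies in a component of $G_{v_{i+1}}$ that is contained in $C'$, and hence does not contain $v_i$. By Claim 4.4 there is at most one such component. So $v_{i+1}$ separates $v_i$ from all later vertices, and the induction continues. ◁

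Order each class of an optimal coloring as in Claim 4.6. The pairs of consecutive vertices form a matching of $K$ with $n-\chi(G)$ edges. Hence $n-\nu(K)\le\chi(G)$.

**Runtime.** All three steps take polynomial time, using Edmonds' algorithm [Edm65] in Step 2. ∎

### 4.3 Coloring AT-Free Graphs Is NP-Complete

Take an instance $(P,Q,R,\mathcal T)$ of 3-Dimensional Matching. Let $\mu$ be the size of a largest matching. We may assume that every element lies in some triple, as otherwise there is no perfect matching. We then list every triple twice and treat the copies as different members of $\mathcal T$. This does not change $\mu$, and now every element lies in at least two triples.

**The construction.** It is easiest to describe the complement $H$ of our graph $G$. Its vertices are the elements of $P\cup Q\cup R$, together with three new vertices $x_t,y_t,b_t$ for each $t\in\mathcal T$. For each $t\in\mathcal T$, the graph $H$ contains:

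- the three edges of the path $\pi_t:=p_t,\,x_t,\,y_t,\,q_t$; and
- all eight edges between $\{b_t,r_t\}$ and the vertices of $\pi_t$.

There are no other edges. Let $X$, $Y$ and $B$ be the sets of all $x_t$, all $y_t$ and all $b_t$, respectively. Put $k:=|\mathcal T|+s$. Then $G$ has $3k$ vertices, and it can be built in polynomial time.

**Lemma 4.7.** *The graph $G$ has the following properties.*

1. *Its vertex set is the union of the three cliques $B\cup R$, $P\cup Y$ and $Q\cup X$.*
2. *Its independent triples are exactly the sets $\{z\}\cup e$, where, for some $t\in\mathcal T$, $e$ is an edge of $\pi_t$ and $z\in\{b_t,r_t\}$.*
3. *It is AT-free.*
4. *The only shared components are the sets $\{b_t,r_t\}$, and $\{b_t,r_t\}$ is shared only by $x_t$ and $y_t$.*

*Proof.* (1) No edge of $H$ has both ends in one of these three sets.

(2) An independent triple of $G$ is a triangle of $H$. By (1), it consists of a vertex $z\in B\cup R$ and an edge $e$ of $H-(B\cup R)$. This edge lies on some path $\pi_t$, so it contains $x_t$ or $y_t$. The only $H$-neighbors of these two vertices in $B\cup R$ are $b_t$ and $r_t$. Conversely, each listed set is a triangle of $H$.

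(3) The vertex set of $G_u$ is the neighborhood of $u$ in $H$. For $u=x_t$ this is $\{b_t,r_t\}\cup\{p_t,y_t\}$. Each of these two pairs is an edge of $G$, and $G$ has no edge between the pairs. The case $u=y_t$ is symmetric. Hence
$$\mathcal C_{x_t}=\bigl\{\{b_t,r_t\},\{p_t,y_t\}\bigr\},\qquad \mathcal C_{y_t}=\bigl\{\{b_t,r_t\},\{x_t,q_t\}\bigr\}.$$
Consider an independent triple $\{z\}\cup e$ as in (2), and let $u\in e\cap\{x_t,y_t\}$. Then $z$ lies in the shared component $\{b_t,r_t\}$ of $G_u$, and the other end of $e$ does not. So $u$ is a center.

(4) We first check that $G_v$ is connected for every $v\notin X\cup Y$.

- For $v=b_t$, the graph $G_v$ is the complement of the four-vertex path $\pi_t$, which is connected.
- For $v\in R$, the graph $G_v$ is covered by such complements. They all meet the clique $X$.
- For $v\in P$, the graph $G_v$ consists of the cliques $\{x_t: p_t=v\}$ and $\bigcup_{t:\,p_t=v}\{b_t,r_t\}$. They are joined by the edge $\{x_t,b_{t'}\}$, for any two distinct triples $t,t'$ containing $v$.
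- The case $v\in Q$ is symmetric.

The following table therefore lists all neighborhood-deleted components, together with their vertices in $X\cup Y\cup B$.

| Component | Belongs to | Its vertices in $X\cup Y\cup B$ |
|---|---|---|
| $\{b_t,r_t\}$ | $x_t$ and $y_t$ | $b_t$ |
| $\{p_t,y_t\}$ | $x_t$ | $y_t$ |
| $\{x_t,q_t\}$ | $y_t$ | $x_t$ |
| $V(G_{b_t})$ | $b_t$ | $x_t,y_t$ |
| $V(G_r)$ | $r\in R$ | $x_t,y_t$ for all $t$ containing $r$ |
| $V(G_p)$ | $p\in P$ | $x_t,b_t$ for all $t$ containing $p$ |
| $V(G_q)$ | $q\in Q$ | $y_t,b_t$ for all $t$ containing $q$ |

Since every element lies in at least two triples, the last column is different for any two listed components. ∎

**Lemma 4.8.** *If $\mu=s$, then $\chi(G)=k$. In all cases, $\chi(G)\ge k+(s-\mu)/3$.*

*Proof.* By Lemma 4.7(1), every color class has at most three vertices. Hence $\chi(G)\ge k$.

Suppose that $\mathcal M\subseteq\mathcal T$ is a perfect matching. For $t\in\mathcal M$, use the classes $\{b_t,p_t,x_t\}$ and $\{r_t,y_t,q_t\}$. For $t\notin\mathcal M$, use the class $\{b_t,x_t,y_t\}$. These are $|\mathcal T|+s=k$ independent sets, and they partition the vertex set.

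For the second statement, take a coloring with $k+h$ classes. Call a class *full* if it has three vertices. Since $G$ has $3k$ vertices, at most $3h$ classes are not full.

Let $r\in R$ lie in a full class. By Lemma 4.7(2), this class consists of $r$ and an edge of a path $\pi_{t(r)}$, where $t(r)$ is a triple containing $r$. Distinct elements of $R$ give distinct triples. Call $r\in R$ *good* if its class is full and the class of $b_{t(r)}$ is full as well.

Charge each $r$ that is not good to itself if its class is not full, and to $b_{t(r)}$ otherwise. The charged vertices are distinct members of the clique $B\cup R$, so they lie in distinct classes. None of these classes is full. Hence at least $s-3h$ elements of $R$ are good.

Let $r$ be good, and let $t=t(r)$. By Lemma 4.7(2), the class of $b_t$ also contains an edge of $\pi_t$. The classes of $r$ and $b_t$ are different, so these two edges of $\pi_t$ are disjoint. They must therefore be $\{p_t,x_t\}$ and $\{y_t,q_t\}$. Thus $p_t$ has the color of $x_t$, and $q_t$ has the color of $y_t$.

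Since $X$ and $Y$ are cliques, the triples $t(r)$ of good elements have distinct elements in $P$ and distinct elements in $Q$. They also have distinct elements in $R$, so they form a matching. We conclude that $\mu\ge s-3h$. ∎

**Main Theorem 1** (restated). *Coloring is NP-complete on AT-free graphs, and NP-hard to approximate within some factor $1+\varepsilon$, even if the graph is a union of three cliques and no component is shared by more than two vertices.*

*Proof.* Membership in NP is clear. By Lemma 4.7, the graph $G$ satisfies all the stated restrictions. By Lemma 4.8, $\chi(G)\le k$ if and only if there is a perfect matching. This proves NP-completeness.

Now start from the instances of Theorem 3.3. After the duplication we have $|\mathcal T|\le 2ds$, so $k\le(2d+1)s$. If there is a perfect matching, then $\chi(G)=k$. If $\mu\le(1-\delta)s$, then
$$\chi(G)\ \ge\ k+\frac{\delta s}{3}\ \ge\ \Bigl(1+\frac{\delta}{3(2d+1)}\Bigr)k .$$
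Any positive $\varepsilon<\delta/(3(2d+1))$ gives the claim. ∎

### 4.4 Independent Sets in Matrix Multiplication Time

Let $G$ be AT-free with vertex weights $w$. For $C\in\mathcal C\cup\{V\}$, let $g(C)$ be the minimum weight of a maximal independent set of $G[C]$. For $y\in C$, define
$$\mathcal D(C,y):=\{D\in\mathcal C_y : D\subseteq C\}.$$
These sets are disjoint subsets of $C\setminus N[y]$. We call $y$ *admissible for $C$* if they cover $C\setminus N[y]$.

**Lemma 4.9.** *For every $C\in\mathcal C\cup\{V\}$,*
$$g(C)=\min_{y\text{ admissible for }C}\Bigl(w(y)+\sum_{D\in\mathcal D(C,y)}g(D)\Bigr).$$

*Proof.* If $y$ is admissible, then the sets in $\mathcal D(C,y)$ are exactly the components of $G[C\setminus N[y]]$. The maximal independent sets of $G[C]$ that contain $y$ are then the unions of $\{y\}$ with one maximal independent set from each of these components. So the term for $y$ is the minimum weight of a maximal independent set of $G[C]$ containing $y$.

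It remains to show that every maximal independent set $I$ of $G[C]$ contains an admissible vertex. Let $y\in I$ be the vertex given by Lemma 4.3, and let $v\in C\setminus N[y]$. By maximality, $v$ is equal or adjacent to some $z\in I$, and $z\ne y$. Both $v$ and $z$ lie in $G_y$, so $v\in C_y(z)$. By the choice of $y$, we have $C_y(z)\in\mathcal D(C,y)$. Hence $y$ is admissible. ∎

**Main Theorem 3** (restated). *A minimum-weight maximal independent set of an AT-free graph can be found deterministically in time $n^{\omega+o(1)}$.*

*Proof.* We evaluate the recurrence of Lemma 4.9. All matrix products below are over the integers.

**Our algorithm.**

1. Using Theorem 3.1, list the distinct members of $\mathcal C\cup\{V\}$ as $C_1,\dots,C_m$, in order of non-decreasing size. Thus $C_m=V$.

2. Build the following 0/1 matrices:
   - $A[y,v]=1$ if and only if $v\notin N[y]$;
   - $L[v,j]=1$ if and only if $v\in C_j$;
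   - $M[y,i]=1$ if and only if $C_i\in\mathcal C_y$;
   - $Z[i,j]=1$ if and only if $i<j$ and $(L^{\top}L)[i,j]=|C_i|$.

3. Declare $y\in C_j$ admissible for $C_j$ if and only if
$$\bigl(M\cdot\operatorname{diag}(|C_1|,\dots,|C_m|)\cdot Z\bigr)[y,j]=(AL)[y,j].$$

4. Initialize an $n\times m$ matrix $T$ to zero, and call $\mathrm{Solve}(\{1,\dots,m\})$. On an interval $J$ of indices, $\mathrm{Solve}(J)$ does the following.
   - If $J=\{j\}$, set $g_j$ to the minimum of $w(y)+T[y,j]$ over all $y$ admissible for $C_j$, and store a minimizer.
   - Otherwise, split $J$ into a lower half $J_1$ and an upper half $J_2$, and call $\mathrm{Solve}(J_1)$. Then add
   $$M[V,J_1]\cdot\operatorname{diag}(g_i:i\in J_1)\cdot Z[J_1,J_2]$$
   to the block $T[V,J_2]$, and call $\mathrm{Solve}(J_2)$.

5. Starting from $C=V$, output the stored minimizer $y$ of $C$ and recurse on each set in $\mathcal D(C,y)$.

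**Correctness.** The entry $(L^\top L)[i,j]$ equals $|C_i\cap C_j|$. The sets are distinct and sorted by size, so $Z[i,j]=1$ exactly when $C_i\subsetneq C_j$. If $y\in C_j$, then no component of $G_y$ equals $C_j$. Hence
$$M[y,i]\,Z[i,j]=1\iff C_i\in\mathcal D(C_j,y).\tag{1}$$
So the left-hand side in Step 3 is the total size of the sets in $\mathcal D(C_j,y)$, and the right-hand side is $|C_j\setminus N[y]|$. The two are equal exactly when $y$ is admissible.

Step 4 maintains the following invariant. When $\mathrm{Solve}(J)$ is called, $g_i=g(C_i)$ for all $i<\min J$, and
$$T[y,j]=\sum_{i<\min J}M[y,i]\,g_i\,Z[i,j]\qquad\text{for all }y\in V\text{ and }j\in J.$$
The invariant holds initially, and the call on $J_1$ inherits it. That call does not change the columns in $J_2$. The subsequent addition supplies exactly the terms with $i\in J_1$, so the invariant holds for $J_2$ as well.

When $J=\{j\}$, the invariant and (1) give $T[y,j]=\sum_{D\in\mathcal D(C_j,y)}g(D)$ for all $y\in C_j$. Lemma 4.9 then yields $g_j=g(C_j)$. By the first paragraph of the proof of that lemma, Step 5 outputs a maximal independent set of weight $g(V)$.

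**Runtime.** By Theorem 3.2, $m=O(n\log n)$. Let $n':=\max(n,m)$. All numbers have $O(\log n)$ bits. Step 1 takes time $n^{\omega+o(1)}$. Steps 2 and 3 use a constant number of products of dimension at most $n'$.

For Step 4, fix $\eta>0$ and consider a level of the recursion whose intervals have length $\Theta(\ell)$. It has $O(n'/\ell)$ calls. The product in each call splits into $O(n'/\ell)$ square products of dimension $O(\ell)$. Since $\omega\ge2$, the level uses
$$O\bigl((n'/\ell)^2\,\ell^{\,\omega+\eta}\bigr)=O\bigl((n')^{\omega+\eta}\bigr)$$
operations. There are $O(\log n)$ levels, and the leaves take total time $O(nm)$. Step 5 outputs at most $n$ vertices and spends time $O(m)$ on each. The total time is $n^{\omega+o(1)}$.

Finally, independent dominating sets are exactly the maximal independent sets. To find a maximum-weight independent set, replace each weight $w(v)$ by $-\max\{w(v),0\}$, run the algorithm, and discard the vertices whose original weight is negative. ∎

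### 4.5 Lower Bound for Independent Domination

**Lemma 4** (restated). *High-dimensional OV reduces in time $O(n^2)$ to deciding whether an AT-free graph on at most $3n$ vertices has an independent dominating set of size at most two.*

*Proof.* Let $U$ and $W$ be the two sets of vectors, regarded as disjoint sets of vertices. Delete every coordinate that is zero on all of $U$ or on all of $W$. This changes no inner product. Let $\Lambda$ be the set of remaining coordinates.

The graph $G$ consists of the three cliques $U$, $\Lambda$ and $W$. A vector is adjacent to a coordinate if and only if it is zero in that coordinate. There are no edges between $U$ and $W$.

Every independent triple has the form $\{u,\lambda,v\}$ with $u\in U$, $\lambda\in\Lambda$ and $v\in W$. The vertices of $G_\lambda$ lie in $U\cup W$, so $\lambda$ separates $u$ from $v$. Hence $G$ is AT-free.

Every maximal independent set $I$ meets $U$. Otherwise we could add a vector of $U$ that is one in the coordinate $I\cap\Lambda$, or any vector of $U$ if $I\cap\Lambda=\varnothing$. By symmetry, $I$ meets $W$. Finally, a pair $\{u,v\}$ with $u\in U$ and $v\in W$ is maximal if and only if no coordinate is one in both vectors, that is, if and only if $u$ and $v$ are orthogonal. ∎
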